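# A short proof of Beukers' refinement of the Siegel–Shidlovskii theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beukers proved that every homogeneous algebraic relation between values of E-functions at a non-zero algebraic regular point comes from a relation between the functions. We give a short, complete and elementary proof. It uses neither the Siegel–Shidlovskii theorem nor the Padé approximants and small linear forms on which that theorem classically rests. It also avoids G-functions and differential Galois theory. The transcendence argument is a count: distinct integer combinations of the functions have distinct jets at the point.

## 1. Introduction

Fix an embedding $\overline{\mathbb Q}\subset\mathbb C$. An *E-function* is a series $\sum a_kz^k/k!\in\overline{\mathbb Q}[[z]]$ that satisfies a non-zero linear differential equation over $\overline{\mathbb Q}(z)$, and for which the logarithmic height of $(a_0,\dots,a_k)$ is $O(k)$. The differential equation forces the $a_k$ to lie in a number field. The height condition then takes its usual form:

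> **(E)** There is $C\ge1$ such that, for every $k$, the numbers $a_0,\dots,a_k$ have a common denominator at most $C^{k+1}$, and all their conjugates have modulus at most $C^{k+1}$.

**Theorem** (Beukers [Be, Theorem 1.3]). *Let $f=(f_1,\dots,f_n)^{\mathsf T}$ be a vector of E-functions with $f'=Af$, where $A\in M_n(\overline{\mathbb Q}(z))$. Let $T$ be the common denominator of the entries of $A$, and let $\xi\in\overline{\mathbb Q}$ satisfy $\xi T(\xi)\ne0$. Suppose that $P\in\overline{\mathbb Q}[X_1,\dots,X_n]$ is homogeneous and $P(f(\xi))=0$. Then there is $Q\in\overline{\mathbb Q}[z,X_1,\dots,X_n]$, homogeneous in $X$, such that*
$$Q(z,f(z))=0\qquad\text{and}\qquad Q(\xi,X)=P(X).$$

### Previous proofs

Nesterenko and Shidlovskii [NS] proved the statement for $\xi$ outside a finite set. Beukers obtained the full theorem by differential Galois theory from André's theorem on the differential equations of E-functions [A1]. André's proof of that theorem uses the Chudnovskys' theorem on G-functions.

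André [A2] gave a second proof of Beukers' theorem. Using a generalized differential Galois theory, he showed that the functional relations specialize at $\xi$ to a prime ideal. He then applied the Siegel–Shidlovskii theorem.

The simplest proof known to me is the recent one of Adamczewski and Faverjon [AF]. They prove André's primality statement by elementary means and combine it with a streamlined Siegel–Shidlovskii method. The transcendence part of their proof has three steps:

1. Siegel's lemma over a number field gives a Padé approximant with a zero of nearly maximal order at $0$.
2. Shidlovskii's lemma shows that its derivatives give enough independent small linear forms at $\xi$.
3. These forms are assembled with the functional relations and the supposed extra relations into an invertible matrix. Estimates for its determinant and cofactors give a contradiction.

Siegel's construction and Shidlovskii's lemma are taken for granted in [AF]. Bertrand [Ber] gave another proof of the Siegel–Shidlovskii theorem, based on interpolation determinants and a new version of Shidlovskii's lemma.

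### What is new

The theorem is not new. The contribution is Section 3, which replaces steps 1–3, including the results they quote, by three short arguments.

The main point is Lemma 2. Consider a non-zero combination of E-functions whose coefficients are integer polynomials of degree $<D$ and height $\le D^D$. For large $D$, it vanishes at $\xi$ to order less than $3dD$, where $d$ is the degree of the number field involved. *This bound does not depend on the number of functions.* Counting then shows that the rank of the functions is at most $15d^3$ times the rank of their values.

The classical method gives the better constant $d$ (see [Sh], [Ber]), but any constant depending only on $d$ suffices. Giving up the better constant is what allows the simplification. We construct no Padé approximant, prove no independence of linear forms at $\xi$, and estimate no numerical determinant. The only zero estimate needed is an upper bound for the order at $0$, which we derive from the Jordan–Hölder theorem. The final deduction needs neither Hilbert polynomials nor dimension theory.

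No result from transcendence theory is assumed. Apart from textbook algebra and complex analysis, everything is proved below.

### Sources of the ideas

The statement of Lemma 1 is Shidlovskii's [Sh]. For treatments of such estimates through the structure of differential equations, see [BB] and [Ber]. Comparing the maximum principle with an arithmetic lower bound is the classical device of Gel'fond and Schneider. André [A1, II] exploited the fact that a small rank of values makes high-order vanishing at $\xi$ cheap. Passing to monomials of large degree goes back to Siegel.

Lemma 4 is André's primality statement, of which [AF, Appendix A] gives an elementary proof. I include a proof for completeness and claim no novelty for that step.

## 2. Setup

Replacing $f(z)$ by $f(\xi z)$, we may assume that $\xi=1$, so that $T(1)\neq0$. Let $K\subset\mathbb C$ be a number field containing the coefficients of $f$, $T$, $TA$ and $P$. Put
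$$d=[K:\mathbb Q],\qquad t=z-1,\qquad \delta=T\frac{\mathrm d}{\mathrm dz}.$$

The series in $K[[z]]$ satisfying (E) form a ring containing $K[z]$, since the coefficients of a product are $\sum_j\binom kj a_jb_{k-j}$. Each such series is entire, with modulus at most $Ce^{C|z|}$.

For $N\ge0$, let $S_N$ be the $K[z]$-module spanned by the monomials of degree $N$ in $f_1,\dots,f_n$. Then
$$S_0=K[z],\qquad S_NS_{N'}\subset S_{N+N'},\qquad \delta S_N\subset S_N.$$
Each $S_N$ is finitely generated and torsion-free, hence free. Put
$$m_N=\operatorname{rank}_{K[z]}S_N,\qquad r_N=\dim_K\{F(1):F\in S_N\}.$$
If $g=(g_1,\dots,g_m)^{\mathsf T}$ is a basis of $S_N$, then the $g_i$ satisfy (E), are linearly independent over $K(z)$, and obey a system
$$Tg'=Bg,\qquad B\in M_m(K[z]).\tag{1}$$

## 3. The rank of the values

In this section we fix $N$ with $m=m_N\geq 1$, and a basis $g$ of $S_N$. Implied constants may depend on these data, but not on the positive integer $D$ or the function $R$ below.

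Multiplying $T$ and $B$ by a positive integer, we may assume that their coefficients lie in the ring of integers $\mathcal O_K$. If $R=pg$ with a row vector $p\in K[z]^m$, then (1) gives
$$\delta^kR=p_kg,\qquad p_0=p,\qquad p_{k+1}=Tp_k'+p_kB.\tag{2}$$
In particular, $\deg p_k\le\deg p+O(k)$.

**Lemma 1.** *If $R=pg\neq0$ and $\deg p<D$, then $\operatorname{ord}_0R\le mD+O(1)$.*

*Proof.* Let $M$ be the $K(z)$-span of the $g_i$. It is a module over the ring of differential operators $K(z)[\mathrm d/\mathrm dz]$, and it has finite length because it has finite dimension over $K(z)$.

Fix a composition series of $M$. In each factor, choose a non-zero element and a non-zero operator that kills it. Let $H\subset M$ be the sum of the kernels in $M$ of these finitely many operators. Then $\dim_KH<\infty$. Every non-zero submodule of $M$ contains a simple submodule, which by Jordan–Hölder is isomorphic to one of the factors. Hence

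> every non-zero submodule of $M$ contains a non-zero element of $H$.

This property is preserved when $H$ is multiplied by a non-zero polynomial, so we may assume that $H\subset S_N$. Since $H$ is finite-dimensional, its non-zero elements have bounded order at $0$.

Let $s\le m$ be maximal such that $R,\delta R,\dots,\delta^{s-1}R$ are linearly independent over $K(z)$. Their span is a non-zero submodule of $M$. So there is a non-zero $h=qg\in H$, with $q\in K[z]^m$, such that
$$h=\sum_{k<s}b_k\,\delta^kR,\qquad\text{equivalently}\qquad q=\sum_{k<s}b_kp_k,$$
for some $b_k\in K(z)$. Let $\Delta$ be a non-zero $s\times s$ minor of the matrix with rows $p_0,\dots,p_{s-1}$. By Cramer's rule, each $\Delta b_k$ is a polynomial. Since $\delta$ lowers the order at $0$ by at most one,
$$\operatorname{ord}_0R-m\le\operatorname{ord}_0(\Delta h)\le\deg\Delta+\operatorname{ord}_0h\le mD+O(1).\qquad\blacksquare$$

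**Lemma 2.** *Let $D$ be sufficiently large and put $L=3dD$. Let*
$$R=\sum_{i=1}^m\sum_{j=0}^{D-1}c_{ij}z^jg_i,\tag{3}$$
*where the $c_{ij}$ are rational integers, not all zero, with $|c_{ij}|\le D^D$. Then $\operatorname{ord}_1R<L$.*

*Proof.* We have $R\ne0$, and $\mu=\operatorname{ord}_0R$ is $O(D)$ by Lemma 1. Write $g_i=\sum_k a_{i,k}z^k/k!$ and consider the non-zero element of $K$
$$\gamma=R^{(\mu)}(0)=\sum_{i=1}^m\ \sum_{j\le\min(\mu,D-1)}c_{ij}\,\frac{\mu!}{(\mu-j)!}\,a_{i,\mu-j}.$$
The integers $\mu!/(\mu-j)!$ are at most $(\mu+1)^D\le D^De^{O(D)}$. By (E), the number $\gamma$ has a denominator at most $e^{O(D)}$, and its conjugates have modulus at most $D^{2D}e^{O(D)}$. The norm of a non-zero algebraic integer has modulus at least $1$, so
$$|\gamma|\ge D^{-2(d-1)D}e^{-O(D)}.\tag{4}$$

Suppose that $\operatorname{ord}_1R\ge L$. Then $R(z)/\bigl(z^\mu(z-1)^L\bigr)$ is entire, and its modulus at $0$ is $|\gamma|/\mu!$. On the circle $|z|=D$ we have $|R(z)|\le D^{2D}e^{O(D)}$. The maximum principle gives
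$$|\gamma|\le\frac{\mu!}{D^\mu}\cdot\frac{D^{2D}e^{O(D)}}{(D-1)^L}\le D^{2D-L}e^{O(D)}.\tag{5}$$
Here we used $\mu!/D^\mu\le(\mu/D)^\mu\le e^{O(D)}$, which holds because $\mu=O(D)$.

Together, (4) and (5) give $D^{dD}=D^{L-2dD}\le e^{O(D)}$. This is false for large $D$. $\blacksquare$

**Proposition 3.** *For every $N$, we have $m_N\le15d^3r_N$.*

*Proof.* The case $m_N=0$ is trivial, so we keep the notation above. The group $\Lambda=\sum_i\mathcal O_K\,g_i(1)\subset\mathbb C$ is free abelian of rank $dr_N$. Fix $\mathbb Z$-bases of $\Lambda$ and of $\mathcal O_K$.

Let $D$ be large and $L=3dD$. There are $D^{mD^2}$ functions of the form (3) with integers $0\le c_{ij}<D^D$. To each of them attach its jet
$$J(R)=\bigl((\delta^kR)(1)\bigr)_{0\le k<L}=\bigl(p_k(1)g(1)\bigr)_{0\le k<L}\in\Lambda^L.$$
Since $T(1)\ne0$, the difference of two functions with the same jet vanishes at $1$ to order at least $L$. By Lemma 2, the map $J$ is therefore injective.

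We now count the possible jets. Expand all coefficients of $p_k$ in the basis of $\mathcal O_K$, and let $\|p_k\|$ be the sum of the absolute values of the resulting integers. For $k<L$ we have $\deg p_k=O(D)$, so (2) gives $\|p_{k+1}\|\le O(D)\,\|p_k\|$. Hence
$$\|p_k\|\le D^{D+L}e^{O(D)}\le D^{4dD}e^{O(D)}\qquad(k<L).$$
The coordinates of $p_k(1)g(1)$ in the basis of $\Lambda$ are integers of size $O(\|p_k\|)$. For large $D$, each of them therefore takes at most $D^{5dD}$ values. A jet has $dr_NL$ such coordinates, so
$$D^{mD^2}\le\bigl(D^{5dD}\bigr)^{dr_NL}=D^{15d^3r_ND^2}.\qquad\blacksquare$$

## 4. No zero divisors modulo $z-1$

This section uses no arithmetic estimates. It relies only on the facts that the $f_i\in K[[z]]$ are entire and that their system is regular at $1$.

**Lemma 4.** *If $F\in S_N\setminus tS_N$ and $G\in S_{N'}\setminus tS_{N'}$, then $FG\notin tS_{N+N'}$.*

*Proof.* Let $\mathcal F=K(z,f_1,\dots,f_n)\subset K((z))$. Embed $K(z)$ in $K((t))$ by $z=1+t$, and put
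$$\mathcal R=K((t))\otimes_{K(z)}\mathcal F.$$

*(a) $K(z)$ is algebraically closed in $\mathcal F$.* Let $u\in\mathcal F$ be algebraic over $K(z)$. After multiplying $u$ by a non-zero polynomial, we may assume that it is integral over $K[z]$. It is meromorphic on $\mathbb C$, and its monic equation shows that it has no poles and has polynomial growth. So $u$ is a polynomial. Its coefficients lie in $K$ because $u\in K((z))$.

*(b) $\mathcal R$ is an integral domain.* This is a standard consequence of (a), and we recall the argument. Let $x=\sum x_i\otimes u_i$ and $y=\sum y_i\otimes u_i$ be non-zero, where $(u_i)$ is a $K(z)$-basis of $\mathcal F$. Let $\mathcal A\subset K((t))$ be the $K(z)$-algebra generated by the finitely many non-zero $x_i,y_i$ and their inverses. Let $\mathfrak m$ be a maximal ideal of $\mathcal A$.

By the Nullstellensatz and the primitive element theorem, $\mathcal A/\mathfrak m\cong K(z)[X]/(\varphi)$ for some monic irreducible $\varphi$. The coefficients of any monic factor of $\varphi$ in $\mathcal F[X]$ are algebraic over $K(z)$. So $\varphi$ stays irreducible over $\mathcal F$, by (a). Thus $(\mathcal A/\mathfrak m)\otimes\mathcal F\cong\mathcal F[X]/(\varphi)$ is a field. The elements $x,y$ of the subring $\mathcal A\otimes\mathcal F\subset\mathcal R$ have non-zero images in this field, because their non-zero coordinates are units of $\mathcal A$. Hence $xy\ne0$.

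*(c) Classes modulo $t$ lift to constants of $\mathcal R$.* The rule $(x\otimes u)'=x'\otimes u+x\otimes u'$ defines a derivation of $\mathcal R$. Let $\widehat S_N\subset\mathcal R$ be the $K[[t]]$-span of $1\otimes S_N$. If $g$ is a basis of $S_N$, then the $1\otimes g_i$ form a $K[[t]]$-basis of $\widehat S_N$.

By (1), the element $\sum c_i\otimes g_i$ has derivative zero exactly when the row vector $c$ satisfies
$$c'=-cB/T.$$
Since $T(1)\neq0$, the entries of $B/T$ lie in $K[[t]]$. Comparing coefficients shows that this equation has exactly one solution $c\in K[[t]]^m$ with any prescribed constant term.

Consequently, for each $U=pg\in S_N$ there is a unique $U^*\in\widehat S_N$ such that
$$(U^*)'=0,\qquad U^*\equiv1\otimes U\pmod{t\widehat S_N}.$$
It corresponds to the solution $c$ with constant term $p(1)$. In particular, $U^*=0$ if and only if $p(1)=0$, that is, if and only if $U\in tS_N$.

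Apply this construction to $F$, $G$ and $FG$, in degrees $N$, $N'$ and $N+N'$ respectively. Uniqueness gives $(FG)^*=F^*G^*$. Both factors are non-zero, so $(FG)^*\ne0$ by (b). Hence $FG\notin tS_{N+N'}$. $\blacksquare$

## 5. Proof of the Theorem

We may assume that $P\ne0$, so that $P$ has degree $\nu\ge1$. The function $F=P(f)$ lies in $S_\nu$ and vanishes at $1$. We claim that $F\in tS_\nu$.

Suppose not. By Lemma 4, multiplication by $F$ gives, for every $N$, an injective $K$-linear map
$$S_N/tS_N\longrightarrow S_{N+\nu}/tS_{N+\nu}.$$
These spaces have dimensions $m_N$ and $m_{N+\nu}$. Evaluation at $1$ is a linear map of rank $r_{N+\nu}$ on the second space. It kills the image of the first, because $F(1)=0$. With Proposition 3, this gives
$$m_{N+\nu}-m_N\ \ge\ r_{N+\nu}\ \ge\ \frac{m_{N+\nu}}{15d^3}\ \ge\ \frac{m_N}{15d^3}.$$
Since $m_0=1$, it follows that
$$m_{j\nu}\ge\Bigl(1+\frac1{15d^3}\Bigr)^j\qquad\text{for all }j\ge0.$$
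But counting monomials gives $m_{j\nu}\le(j\nu+1)^n$. This contradiction proves the claim.

Thus $P(f)=(z-1)\,Q_1(z,f)$ for some $Q_1\in K[z,X]$ that is homogeneous of degree $\nu$ in $X$. The polynomial
$$Q(z,X)=P(X)-(z-1)\,Q_1(z,X)$$
is homogeneous in $X$ and satisfies $Q(z,f(z))=0$ and $Q(1,X)=P(X)$. For the original point $\xi$, the required polynomial is $Q(z/\xi,X)$. $\blacksquare$

## 6. Remarks

**Linear independence.** Taking $P$ linear shows that if $f_1,\dots,f_n$ are linearly independent over $\overline{\mathbb Q}(z)$, then their values at $\xi$ are linearly independent over $\overline{\mathbb Q}$. This is [Be, Corollary 1.4].

**Siegel's wider definition.** Siegel allowed the bound $C^{k+1}$ in (E) to be replaced by $C_\varepsilon\,k!^{\varepsilon}$ for every $\varepsilon>0$. The theorem in that generality is due to André [A2], and the proof above covers it too. These series still form a ring of entire functions, so only Lemma 2 needs attention.

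In (4), the factor $e^{-O(D)}$ becomes $D^{-o(D)}$. In (5), use the circle $|z|=D^{1-\varepsilon}$ with a fixed $\varepsilon\in(0,1)$. On this circle,
$$|g_i(z)|\le C_\varepsilon\sum_k\bigl(D^k/k!\bigr)^{1-\varepsilon}\le C_\varepsilon\sum_k\bigl(2^{-k}e^{2D}\bigr)^{1-\varepsilon}\le e^{O(D)}.$$
The right side of (5) acquires a factor $D^{\varepsilon(\mu+L)}$. Since $\mu+L=O(D)$, this factor is at most $D^{D/2}$ if $\varepsilon$ is small enough. We obtain $D^{dD}\le D^{D/2+o(D)}$, which is again false for large $D$.

**Scope.** The argument is qualitative and concerns regular points. We do not reprove André's theorem on singularities or Beukers' separate result on removing them [Be, Theorem 1.5]. Nor do we obtain the algebraic independence measures of [AF].
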